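\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\uB}{\underline{\mathscr{B}}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Foam}{\mathfrak{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\BN}{\mathsf{BN}}
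\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SpecBim}{\mathrm{SpecBim}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}

\title[Integral and coherent spectral 2-actions]{Integral and coherent spectral 2-actions on Khovanov arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dranowski--Guo--Lauda--Manion made the categorified quantum group of $\gl_n$ act, over $\mathbb{F}_2$ and up to homotopy, on the spectral arc algebras of Lawson--Lipshitz--Sarkar. We construct such an action over $\Z$ and refine it to a homotopy coherent one. Along the way we lift the 2-category of $\gl_2$-foams, and with it the Blanchet--Khovanov algebras and their bimodules, to the sphere spectrum. The construction extends from $\mathfrak{sl}_2$-invariants to the whole skew Howe representation. We also show that the conjectured realization of the signed Burnside multicategory in spectra cannot respect signs: every multifunctor that takes a point to the sphere takes the sign to the identity.
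\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov homology is the homology of a spectrum \cite{LS,HKK,LLS1}, and much of the algebra around it has been lifted to spectra as well. In particular, Lawson--Lipshitz--Sarkar \cite{LLS2} lifted Khovanov's arc algebra $H^m$ \cite{Kh} to a spectral category $\Hs^m$, and the bimodule of a tangle $T$ to a spectral bimodule $\X(T)$. Before spectrification, the cup and cap bimodules generate a 2-representation of the categorified quantum group $\U_Q(\gl_n)$, which categorifies part of skew Howe duality \cite{BS,LQR}. Dranowski--Guo--Lauda--Manion \cite{DGLM} showed that this 2-representation survives spectrification modulo $2$ and up to homotopy. Here we treat the integral and the homotopy coherent problems that they left open.

\subsection{Integral spectral 2-actions}

Let $\SpecBim$ be the graded $\Z$-linear 2-category of spectral categories, spectral bimodules, and maps in the homotopy category of bimodules. We do not identify a map with its negative. The main theorem of \cite{DGLM} provides a 2-functor $\U_Q(\gl_n)\to\SpecBim$ after all groups of 2-morphisms on both sides have been tensored with $\mathbb{F}_2$. The restriction comes from the cobordism maps of \cite{LLS4}, which are defined only up to sign. We remove it.

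\begin{maintheorem}\label{thm:A}
For every $n$ there is a graded $\Z$-linear 2-functor
\[
\U_Q(\gl_n)\longrightarrow\SpecBim .
\]
It sends a weight $\vec k\in\{0,1,2\}^n$ with $2m$ entries equal to one to $\Hs^m$, and all other weights to zero. It sends $\E_i\one_{\vec k}$ and $\F_i\one_{\vec k}$ to the bimodules $\X(T)$ of the flat tangles underlying their ladder webs.
\end{maintheorem}

The Rickard complexes of this action are the Lawson--Lipshitz--Sarkar bimodules of crossings; see Corollary~\ref{cor:crossing}.

\subsection{Coherence and \texorpdfstring{$\gl_2$}{gl2}-foams}

Sections 1.2, 1.3 and 1.5 of \cite{DGLM} ask for three further things: spectral versions of the Blanchet--Khovanov algebras of \cite{EST1}, a spectral version of the 2-category $\Foam$ of $\gl_2$-foams \cite{Bl,EST1}, and an action that does not pass to homotopy categories. By a \emph{spectral 2-category} we mean an $(\infty,2)$-category with a spectrum of 2-morphisms between any two parallel 1-morphisms (Definition~\ref{def:spectral2}). We call it \emph{flat} if these spectra are wedges of copies of the sphere spectrum $\Sph$. Let $\BN$ be Bar-Natan's 2-category of flat tangles and dotted cobordisms.

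\begin{maintheorem}\label{thm:B}
There are flat spectral 2-categories $\BN^{\Sph}$ and $\Foam^{\Sph}$, and a connective spectral 2-category $\U^{\Sph}_Q(\gl_n)$, with
\[
\pi_0\BN^{\Sph}=\BN,\qquad \pi_0\Foam^{\Sph}=\Foam,\qquad \pi_0\,\U^{\Sph}_Q(\gl_n)=\U_Q(\gl_n).
\]
All three act coherently on the $\infty$-categories of $\Hs^m$-modules, with 1-morphisms acting by the bimodules $\X(T)$. On homotopy categories, the action of $\U^{\Sph}_Q(\gl_n)$ gives the 2-functor of Theorem~\ref{thm:A}.
\end{maintheorem}

The Blanchet--Khovanov algebras and their web bimodules are pieces of $\Foam$, so Theorem~\ref{thm:B} spectrifies them, compatibly with gluing of webs.

\subsection{Beyond invariants}

Arc algebras categorify only the $\mathfrak{sl}_2$-invariants in $\bigwedge_q^\bullet(\mathbb{C}^2_q\otimes\mathbb{C}^n_q)$. The $\mathfrak{sl}_2$-weight spaces of this representation are categorified by the Chen--Khovanov algebras $A^{r,s}$ \cite{CK,BS}. We set $A^{r,s}=0$ unless $r$ and $s$ are nonnegative integers.

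\begin{maintheorem}\label{thm:C}
For every $d\in\Z$ there is a coherent action of $\U^{\Sph}_Q(\gl_n)$, and hence a graded $\Z$-linear 2-functor $\U_Q(\gl_n)\to\SpecBim$, with the following property. A weight $\vec k\in\{0,1,2\}^n$ with $\ell$ entries equal to one is sent to a spectral category whose morphism spectra are wedges of copies of $\Sph$ and whose homology is $A^{(\ell+d)/2,(\ell-d)/2}$.
\end{maintheorem}

\subsection{The signed Burnside multicategory}\label{sec:introsigns}

The route to integer coefficients proposed in \cite[Section 1.2]{DGLM} goes through a multicategory version $\uB_\sigma$ of the signed Burnside category of \cite{SSS}, which Krushkal--Wedrich \cite{KW} used for closed links. There the Blanchet--Khovanov algebras are lifted to $\uB_\sigma$. It is then conjectured that some multifunctor from $\uB_\sigma$ to spectra turns these lifts into spectral algebras, related to the original ones as $\Hs^m$ is to $H^m$.

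In the unsigned case this relation holds because the homology of the realization of a correspondence is its linearization. In the signed case, the negative one-element correspondence $\sigma\colon\pt\to\pt$ linearizes to $-1$.

\begin{maintheorem}\label{thm:D}
\begin{enumerate}
\item Let $K$ be a multifunctor from $\uB_\sigma$ to spectra, strict or homotopy coherent, with $K(\pt)\simeq\Sph$. Then $K(\sigma)$ has degree $+1$.
\item The 2-functor of Theorem~\ref{thm:A} does not lift to a functor of $(\infty,2)$-categories defined on the ordinary 2-category $\U_Q(\gl_n)$, even if additivity is ignored.
\end{enumerate}
\end{maintheorem}

By (1), the conjecture is false when the multifunctor is required to induce the signed linearization on homology. Equivariant spectra do not help, since one can compose with the forgetful functor. If one asks only for an abstract isomorphism of algebras on homology, the conjecture holds for the simple reason that the signs can be discarded (Remark~\ref{rem:weak}). Part (2) shows that a coherent action requires a change of source such as the one made in Theorem~\ref{thm:B}.

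\subsection{Grids of frames}

The frames of \cite{DGLM} are surfaces with a single line of slots, and they encode multiplication in $H^m$. We use frames with a rectangular grid of slots, which encode both compositions of a 2-category at once. The ways of drawing a given grid form a convex set. This reduces all coherence questions to one lemma about cutting a surface in two stages. Since $\pi_0$ of a wedge of spheres is its zeroth homology, every relation among 2-morphisms can then be checked in $\BN$, where signs are unambiguous.

Several ingredients are due to others. Our two-element set attached to a torus is a reformulation, by self-linking numbers, of the rule in \cite{HKK,LLS1,LLS2}. Planar gluing of spectral tangle invariants, compatible with cobordisms up to homotopy and sign, appears in \cite{LLS4} and is used in \cite{SW}. That the algebraic signs can be corrected is known from \cite{BS,LQR,BHPW}; we include a short verification in our conventions. The passage to Chen--Khovanov algebras follows \cite{LLS3}. The fact about units of $\Sph$ behind Theorem~\ref{thm:D} is classical. A different approach to categorification over $\Sph$ is developed in \cite{HKS}.

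\subsection{Further remarks}

\begin{remark}
Our $\U^{\Sph}_Q(\gl_n)$ is pulled back from $\BN^{\Sph}$, and it is not flat for $n\ge2$. The best possible form of Theorem~\ref{thm:B} would give a flat lift of the whole categorified quantum group. We neither prove nor disprove that such a lift exists. What we lift flatly is the foam 2-category, which governs the level two 2-representations considered here and in \cite{DGLM}.
\end{remark}

\begin{remark}
All finite sets of labelings below carry a quantum grading, and all correspondences preserve it. We realize them one degree at a time. Thus spectra are understood to be $\Z$-graded, except in Lemma~\ref{lem:realize} and Section~\ref{sec:obstruction}, and grading shifts are left out of the notation.
\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} fixes the categorical language. Section~\ref{sec:frames} constructs $\BN^{\Sph}$ and compares it with \cite{LLS2}. Section~\ref{sec:signs} maps the categorified quantum group and the foam 2-category to $\BN$. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Section~\ref{sec:actions}, and Theorem~\ref{thm:D} in Section~\ref{sec:obstruction}.

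\section{Preliminaries}\label{sec:prelim}

\subsection{The Burnside category}

Let $\B$ be the $(2,1)$-category of finite sets, finite correspondences, and bijections of correspondences. We regard correspondences as matrices of finite sets. Cartesian product makes $\B$ symmetric monoidal, and the underlying multicategory is the Burnside multicategory $\uB$ of \cite{LLS2}. The signed version $\uB_\sigma$ has the same objects. Each element of a correspondence now carries a sign, signs multiply under composition, and bijections preserve signs \cite[Section 2]{DGLM}. Multifunctors are not assumed to be symmetric. We write $\Sp$ for the $\infty$-category of spectra.

\begin{lemma}\label{lem:realize}
There is a symmetric monoidal functor $\Sph[-]\colon\B\to\Sp$ preserving finite sums, so that $\Sph[Y]\simeq\bigvee_Y\Sph$. Any multifunctor $K\colon\uB\to\Sp$ that preserves finite sums, and whose unit $\Sph\to K(\pt)$ is an equivalence, is equivalent to $\Sph[-]$ as a multifunctor.
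\end{lemma}

\begin{proof}
The category $\B$ is the free semiadditive $\infty$-category on one object, and its completion under sifted colimits is the $\infty$-category of $E_\infty$-spaces \cite{Har}. The latter is an idempotent algebra among presentable $\infty$-categories, and its modules are the semiadditive ones \cite{GGN}. So it has a unique closed symmetric monoidal structure whose unit is free on a point. Moreover, the spaces of colimit-preserving monoidal functors, and of symmetric monoidal ones, from it to $\Sp$ are contractible. Such functors are the same as sum-preserving monoidal, respectively symmetric monoidal, functors on $\B$.

A multifunctor $K$ as in the statement is a lax monoidal functor. The map $K(Y)\otimes K(Y')\to K(Y\times Y')$ is an equivalence when $Y$ and $Y'$ are points, and hence always by additivity. So $K$ is monoidal.
\end{proof}

On $\pi_0$, a correspondence induces its matrix of cardinalities.

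\subsection{Spectral 2-categories}

The shape multicategory of a set $O$ has objects $O\times O$ and one multimorphism $(x_0,x_1),\dots,(x_{q-1},x_q)\to(x_0,x_q)$ for each sequence $x_0,\dots,x_q$ with $q\ge0$. Let $\mathcal V$ be a symmetric monoidal $\infty$-category. A \emph{$\mathcal V$-category} is a set $O$ with a multifunctor from its shape multicategory to $\mathcal V$. These form a symmetric monoidal $\infty$-category $\Cat(\mathcal V)$, functorially in lax symmetric monoidal functors \cite{GH}. Tensor products are formed by taking products of object sets and tensor products of morphism objects. Pullbacks are likewise formed on object sets and on morphism objects.

Objects of $\Cat(\Sp)$ can be rectified to spectral categories in the usual sense \cite{Hau}. For a spectral or linear category $\mathscr A$ we think of $\mathscr A(a,b)$ as $e_a\mathscr Ae_b$, that is, as morphisms from $b$ to $a$. We write $\Mod\mathscr A$ for right modules.

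\begin{definition}\label{def:spectral2}
A \emph{spectral 2-category} is an object $\C$ of $\Cat(\Cat(\Sp))$. A \emph{right $\C$-module} $\M$ is a family of spectral categories $\M(x)$ with coherently associative and unital functors $\M(x)\otimes\C(x,y)\to\M(y)$. Formally, it extends $\C$ to the multicategory with additional objects $(*,x)$ and additional multimorphisms $(*,x_0),(x_0,x_1),\dots,(x_{p-1},x_p)\to(*,x_p)$.
\end{definition}

Objects of $\C(x,y)$ are called 1-morphisms from $x$ to $y$, and are composed from left to right. Each $\C(x,-)$ is a right module. Applying $\pi_0$ to the spectra of 2-morphisms gives a $\Z$-linear 2-category $\pi_0\C$. Conversely, we regard $\Z$-linear 2-categories as spectral ones by means of Eilenberg--Mac Lane spectra.

\begin{lemma}\label{lem:action}
A right $\C$-module $\M$ determines a functor of $(\infty,2)$-categories from $\C$ to spectral categories and bimodules, given by maps of spectra on 2-morphisms. It sends $x$ to $\M(x)$, and $T\colon x\to y$ to the bimodule $(a,b)\mapsto\M(y)(aT,b)$. In particular it determines a $\Z$-linear pseudofunctor $\pi_0\C\to\SpecBim$.
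\end{lemma}

\begin{proof}
The functor $\Mod$ from spectral categories to presentable $\Sp$-linear $\infty$-categories is symmetric monoidal; see for example \cite{RZ}. So the categories $\Mod\C(x,y)$ form an enriched category that acts on the categories $\Mod\M(x)$. By adjunction we obtain functors from $\Mod\C(x,y)$ to the $\Sp$-linear colimit-preserving functors $\Mod\M(x)\to\Mod\M(y)$, coherently compatible with composition. Such functors are bimodules, and their composition is the derived tensor product. Now restrict along the Yoneda embeddings.
\end{proof}

We call this functor a \emph{coherent action} of $\C$ on the categories $\Mod\M(x)$. In it, each $\M(x)$ may be replaced by a Morita equivalent category.

\subsection{The Bar-Natan 2-category}

By a \emph{flat tangle} we mean a morphism in the free category with objects $\ell\ge0$ and generators the elementary cups $\cup_a\colon\ell\to\ell+2$ and caps $\cap_a\colon\ell+2\to\ell$, for $1\le a\le\ell+1$. Two flat tangles $S,T\colon\ell\to\ell'$ glue along their endpoints to a closed 1-manifold. Let $L(S,T)$ be the set of labelings of its circles by $1$ or $X$. The degree of a labeling is $\#X-\#1+(\ell+\ell')/2$.

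\begin{definition}[cf.\ \cite{BN,Kh}]
The 2-category $\BN$ has flat tangles as 1-morphisms. Its 2-morphisms are $\Z$-linear combinations of dotted cobordisms modulo isotopy and the following relations. An undotted sphere is $0$, a sphere with one dot is $1$, two dots on a component give $0$, and a neck is the sum of the two ways to cut it and dot one side.
\end{definition}

The 2-morphisms between $S$ and $T$ have a basis indexed by $L(S,T)$: fill each circle by a disk, with a dot if its label is $X$. To find the coefficient of a basis element in a cobordism, cap the cobordism with the oppositely dotted disks and evaluate. A closed connected surface evaluates to $1$ if it is a sphere with one dot, to $2$ if it is an undotted torus, and to $0$ otherwise.

\section{Grids of frames and the spectrification of \texorpdfstring{$\BN$}{BN}}\label{sec:frames}

\subsection{Hopf classes}

Call a compact oriented surface $F\subset S^3$ \emph{cappable} if, for each component $\Sigma$, the circles of $\partial\Sigma$ bound disjoint disks whose interiors miss $\Sigma$. Adding these disks gives a closed surface $\widehat\Sigma$, and
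\[
\overline H(\Sigma):=H_1(\Sigma)/H_1(\partial\Sigma)=H_1(\widehat\Sigma).
\]
The surface $\widehat\Sigma$ divides $S^3$ into a black side $B$, of which it is the oriented boundary, and a white side $W$. For $c\in\overline H(\Sigma)$ let $c^B$ and $c^W$ be its pushoffs to the two sides, and put
\[
\theta(c)=\lk(c^B,c^W).
\]
Since $c$ can be represented in $\Sigma$, the quadratic form $\theta$ does not depend on the disks.

Suppose $\Sigma$ has genus one. Mayer--Vietoris gives $\overline H(\Sigma)\cong H_1(B)\oplus H_1(W)$, and by Alexander duality linking pairs the two summands perfectly. So they have generators $\lambda$ and $\mu$ with
\[
\theta(a\lambda+b\mu)=ab,
\]
and the pair $(\lambda,\mu)$ is unique up to a common sign. The intersection form is the antisymmetrization of the linking form, up to a universal sign. We fix the sign convention for linking numbers so that $\lambda\cdot\mu=+1$.

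\begin{definition}
For $\Sigma$ of genus one, the set of \emph{Hopf classes} is
\[
\Hopf(\Sigma)=\theta^{-1}(1)=\{\lambda+\mu,\,-\lambda-\mu\}.
\]
The primitive classes $c$ with $\theta(c)=0$ are $\pm\lambda$ and $\pm\mu$. For such a class let $h(c)$ be the unique Hopf class with $\theta(h(c)-c)=0$. Thus $h(\pm\lambda)=h(\pm\mu)=\pm(\lambda+\mu)$.
\end{definition}

Both $\Hopf$ and $h$ are defined by $\theta$ alone, so they commute with isometries.

\subsection{Cutting surfaces}

A \emph{dotting} of $F$ is a function $\delta\colon\pi_0(\partial F)\to\{0,1\}$. Write $|\delta|_\Sigma$ for its sum over the boundary of a component $\Sigma$.

\begin{definition}[cf.\ Section 2.11 of \cite{LLS2}]\label{def:Z}
For a dotted cappable surface put $Z(F,\delta)=\prod_\Sigma Z(\Sigma,\delta)$, where $\Sigma$ runs over the components and
\[
Z(\Sigma,\delta)=\begin{cases}
\pt & \text{if } g(\Sigma)=0 \text{ and } |\delta|_\Sigma=1,\\
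\Hopf(\Sigma) & \text{if } g(\Sigma)=1 \text{ and } |\delta|_\Sigma=0,\\
\varnothing & \text{otherwise.}
\end{cases}
\]
\end{definition}

A \emph{cut system} is a closed 1-manifold $C$ in the interior of $F$ such that the surface $F_C$, obtained by removing an open collar of $C$, is cappable. Each circle of $C$ has $\theta=0$, because it is parallel to a boundary circle of $F_C$. A choice $o$ of one side of each circle of $C$ extends $\delta$ to a dotting $\delta_o$ of $F_C$, with a dot on each chosen side and none on the other. Put
\[
Z(F,\delta;C)=\coprod_o Z(F_C,\delta_o).
\]
We now construct a \emph{gluing bijection}
\[
\gamma_C\colon Z(F,\delta;C)\longrightarrow Z(F,\delta).
\]
It is a product over components, so assume that $F$ is connected. Form the graph with a vertex for each piece $P$ of $F_C$ and an edge for each circle of $C$. Say it has $v$ vertices and $e$ edges. View $o$ as directing each edge toward its chosen side. If $Z(F_C,\delta_o)$ is nonempty, then $g(P)+|\delta_o|_P=1$ for every piece. Summing and using $g(F)=\sum g(P)+e-v+1$ gives $g(F)+|\delta|_F=1$. So both sets are empty unless this equation holds. When it holds, there are two cases.

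\begin{itemize}
\item \emph{The graph is a tree.} Exactly one piece $P$ carries the genus or the dot of $\delta$. It must receive no edge, and every other piece must receive one. So only one $o$ contributes, the one directed away from $P$. If $g(F)=0$, both sets are points. If $g(F)=1$, inclusion gives an isometry $\overline H(P)\to\overline H(F)$, and $\gamma_C$ is the induced bijection of Hopf classes.

\item \emph{The graph has one cycle.} Then $g(F)=1$, all pieces have genus zero, and each must receive exactly one edge. Exactly two choices $o$ contribute, each by a single element: the cycle is directed in one of two ways, and all other edges point away from it. Orient each circle on the cycle as boundary of its chosen side. Circles off the cycle separate $F$, so they vanish in $\overline H(F)$. The boundary of a piece on the cycle is therefore the difference of two consecutive circles. Hence all circles on the cycle have the same class $c(o)$. This class is primitive since the circles do not separate, and $\theta(c(o))=0$. The two choices of $o$ give opposite classes, so $\gamma_C(o)=h(c(o))$ defines a bijection.
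\end{itemize}

\begin{lemma}\label{lem:transitive}
Let $C'\subset C$ be cut systems. Let $\gamma_{C,C'}\colon Z(F,\delta;C)\to Z(F,\delta;C')$ be the map that keeps the chosen sides of $C'$ and applies $\gamma_{C\setminus C'}$ to $F_{C'}$. Then $\gamma_C=\gamma_{C'}\circ\gamma_{C,C'}$.
\end{lemma}

\begin{proof}
We may assume that $F$ is connected and undotted of genus one, since for any other connected surface the target has at most one element.

If every circle of $C$ separates $F$, all three maps are induced by inclusions of genus one pieces, and inclusions compose. If some circle of $C'$ does not separate, both sides are $h$ of the class of that circle, oriented by its chosen side.

In the remaining case $F_{C'}$ has a piece $P$ of genus one, and some circle $c$ of $C\setminus C'$ is nonzero in $\overline H(F)$. The homology of the other pieces of $F_{C'}$ maps to zero in $\overline H(F)$, so $c$ lies in $P$ and does not separate it. Orient $c$ by its chosen side. Then $\gamma_{C,C'}$ produces $h(c)\in\Hopf(P)$, and $\gamma_{C'}$ applies the isometry $\overline H(P)\to\overline H(F)$. The result is $h(c)\in\Hopf(F)$, which is the value of $\gamma_C$.
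\end{proof}

Now suppose that the boundary circles of $F$ are divided into inputs and outputs. A labeling of them by $1$ and $X$ gives a dotting, with dots on the inputs labeled $X$ and on the outputs labeled $1$. The sets $Z(F,\delta)$ then form a correspondence $Z(F)$ from labelings of the inputs to labelings of the outputs. If $F$ is glued from cappable cobordisms along $C$, a labeling of $C$ is the same as a choice of sides. So the composite of their correspondences has entries $Z(F,\delta;C)$, and $\gamma_C$ is a bijection from this composite to $Z(F)$.

\subsection{Frames for grids}

\begin{definition}
For $p,q\ge0$, a \emph{$p\times q$ grid} $G$ consists of integers $\ell_0,\dots,\ell_p\ge0$ and flat tangles $T_i^j\colon\ell_{i-1}\to\ell_i$ for $1\le i\le p$ and $0\le j\le q$. Put $T^j=T^j_1\cdots T^j_p$. The \emph{inputs} of $G$ are the $pq$ pairs $(T_i^{j-1},T_i^j)$, and its \emph{output} is $(T^0,T^q)$.

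A \emph{drawing} of $G$ in the square $[0,1]^2$ consists of the following.
\begin{itemize}
\item Disjoint closed intervals $J_1<\dots<J_q$ in $(0,1)$. The horizontal strips at these heights are the \emph{rows}. The strips between and around them are the \emph{gaps}, numbered $0,\dots,q$.
\item For each $j$, disjoint closed intervals $I_{1j}<\dots<I_{pj}$ in $(0,1)$. The rectangles $I_{ij}\times J_j$ are the \emph{slots}.
\item In the $j$th gap, one \emph{string} for each letter of $T^j$. The strings are disjoint graphs of piecewise linear functions of the height, with values in $(0,1)$ and arranged in the order of the letters. At a row, the strings of $T^j_i$ end at equally spaced points on the edge of the $i$th slot. At the edge of the square, all strings end at equally spaced points.
\end{itemize}
\end{definition}

If each gap is parametrized affinely by $[0,1]$, all these conditions are linear equations and inequalities. So \emph{the drawings of $G$ form a nonempty convex set}.

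Each region of a drawing, in the complement of the slots and strings, is labeled by the number of points $\ell$ that the tangles have there.

\begin{definition}
The \emph{frame} of a drawing is the following surface in $([0,1]^2\setminus\text{open slots})\times(0,1)$. Over a region labeled $\ell$ it has $\ell$ sheets, one above another. Over a string labeled $\cup_a$ or $\cap_a$, sheets $a$ and $a+1$ on the side with more sheets are joined by a fold, and the other sheets continue across. Color the complement in checkerboard fashion, with white below all sheets, and orient the frame as the boundary of the black part.
\end{definition}

Only the order of the sheets matters, and their heights are another convex choice. The boundary of the frame over a slot is the closed 1-manifold of the corresponding input. Its boundary over the edge of the square is that of the output. These circles lie on the boundaries of disjoint balls in $S^3$ whose interiors miss the frame: one ball for each slot and one outside. Hence frames are cappable.

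Frames form a locally trivial family over the convex set of drawings, and $\theta$ is locally constant in this family. So the correspondences of any two drawings are identified by any path between them, independently of the path. We obtain a well-defined correspondence
\[
Z(G)\colon\prod_{i,j}L(T_i^{j-1},T_i^j)\longrightarrow L(T^0,T^q).
\]

A \emph{block decomposition} of $G$ is a pair of expressions $p=p_1+\dots+p_{p'}$ and $q=q_1+\dots+q_{q'}$ with nonnegative terms. It divides $G$ into $p_a\times q_b$ grids $G_{ab}$, whose outputs are the inputs of a $p'\times q'$ grid $G'$. Insert drawings of the $G_{ab}$ into the slots of a drawing of $G'$, using the same intervals $J$ for all blocks with the same $b$. The result is a drawing of $G$, and its frame is glued from the frames of $G'$ and the $G_{ab}$. This gives a gluing bijection
\begin{equation}\label{eq:blocks}
Z(G')\circ\prod_{a,b}Z(G_{ab})\longrightarrow Z(G).
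\end{equation}
It is locally constant in the chosen drawings. Since these choices form a convex set, it does not depend on them. Iterated block decompositions have gluing bijections in the same way.

\subsection{The spectral 2-category}

\begin{theorem}\label{thm:BN}
There is an object of $\Cat(\Cat(\B))$ with flat tangles as 1-morphisms and the sets $L(S,T)$ as objects of 2-morphisms, whose compositions are the correspondences $Z(G)$. Its image $\BN^{\Sph}$ under $\Sph[-]$ is a flat spectral 2-category with $\pi_0\BN^{\Sph}=\BN$.
\end{theorem}

\begin{proof}
Since $\B$ is a $(2,1)$-category, so is $\Cat(\B)$. We must therefore give correspondences and bijections, and check equations between bijections. There are no higher data.

For $q$-fold vertical composition we use $1\times q$ grids, and for $p$-fold horizontal composition we use $p\times1$ grids. The cases $q=0$ and $p=0$ give the units. Four kinds of bijection are needed.
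\begin{enumerate}
\item An iterated vertical composite must be identified with a single one. We use \eqref{eq:blocks} for $1\times q$ grids.
\item The same is needed horizontally. We use \eqref{eq:blocks} for $p\times1$ grids.
\item Composing a $p\times q$ array by columns first must be identified with composing it by rows first. Both are block decompositions of one grid $G$, and we identify both with $Z(G)$.
\item A one-fold composite must be identified with the identity. The frame of a $1\times1$ grid is a union of annuli from inputs to outputs, so there is exactly one such bijection.
\end{enumerate}
The axioms are these. The bijections (1) are associative and unital, so that each pair $(\ell,\ell')$ gives a $\B$-category. The bijections (3) are compatible with (1) and (4), so that horizontal composition is a morphism of $\Cat(\B)$. They are compatible with (2) and (4), so that the horizontal identifications are 2-morphisms of $\Cat(\B)$. Finally, the bijections (2) are associative and unital.

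Each axiom says that a certain diagram commutes. The vertices of the diagram are composites attached to iterated block decompositions of a single grid $G$, so each has a gluing bijection to $Z(G)$. It suffices to see that every edge commutes with these bijections. An edge of type (1), (2) or (3) is built from maps \eqref{eq:blocks} and their inverses, applied to two consecutive levels of a decomposition. If we choose drawings for the finer decomposition, such a map is $\gamma_{C,C'}$ for two nested cut systems of one frame. So Lemma~\ref{lem:transitive} applies. An edge of type (4) deletes a layer of annuli. Gluing this layer to an adjacent one only adds collars. That gluing falls under the tree case and is induced by inclusion, so it agrees with deleting the layer. Thus all axioms hold.

Filling the slots of a frame with dotted disks produces their composite in $\BN$. The cardinality of $Z(F,\delta)$ is the evaluation of the capped-off dotted surface. So the matrix of cardinalities of $Z(G)$ is the matrix of composition in $\BN$. This shows that $Z(G)$ preserves degrees and that $\pi_0\BN^{\Sph}=\BN$.
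\end{proof}

\begin{remark}\label{rem:zero}
We adjoin a zero object to $\BN$ and $\BN^{\Sph}$ as follows. Add an object $\bot$, with generators to and from each $\ell$. Call a word \emph{null} if it visits $\bot$, and put $L(S,T)=\varnothing$ if $S$ or $T$ is null. For a grid involving $\bot$, the source or the target of $Z(G)$ is empty. So the structure above extends uniquely.
\end{remark}

\subsection{Comparison with the spectral arc algebras}

Let $\M=\BN^{\Sph}(0,-)$. Choose a flat tangle $0\to2m$ representing each crossingless matching of $2m$ points.

\begin{proposition}\label{prop:compare}
The full subcategory of $\M(2m)$ on the chosen matchings is equivalent to $\Hs^m$, and its inclusion is a Morita equivalence. Under these equivalences, the bimodule $(a,b)\mapsto\M(2m')(aT,b)$ of a flat tangle $T\colon2m\to2m'$ is equivalent to $\X(T)$. On homology, the equivalences preserve the bases of labelings.
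\end{proposition}

\begin{proof}
In $\BN$, every flat tangle $0\to2m$ is a finite direct sum of shifted matchings, by neck cutting and isotopy. The inclusions and projections are classes in $\pi_0$ of the morphism spectra. So the representable $\M(2m)$-modules decompose in the same way, which proves the Morita statement.

We use the construction of \cite{LLS2} in the form given in \cite[Section 3.6]{DGLM}. Its first step is a multifunctor from a shape multicategory to $\uB$. The sets are $L(a,b)$ and $L(aT,b)$, and the correspondences come from frames $F_{a_0,\dots,a_k}$ and $F_{a_0,\dots,a_k,T,b_0,\dots,b_l}$. We compare surfaces, then bijections, then realizations.

\emph{Surfaces.} The frame of the $1\times k$ grid $(a_0,\dots,a_k)$ is $F_{a_0,\dots,a_k}$, with the same coloring and the same gluings. The bridges of \cite{DGLM} lie over the gaps, and the rails lie to the right of the slots.

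In our bimodule, $k$ elements act on the left and $l$ on the right as follows. We compose each of the first $k$ inputs horizontally with the unit of $T$, and then compose vertically. The resulting picture has one slot in each of $k+l+1$ rows. The strings of $T$ pass to the right of the first $k$ slots and end on the next one. Such pictures again form a convex set, and are closed under the substitutions that occur in the bimodule axioms. Every drawing used to define the associativity bijections becomes such a picture once the units of $T$ are inserted. So by Lemma~\ref{lem:transitive}, exactly as in Theorem~\ref{thm:BN}, our bimodule is isomorphic to the one defined by the frames of these pictures and their gluing bijections. Sliding the ends of the strings of $T$ around to the right edges of the square and of the middle slot gives $F_{a_0,\dots,a_k,T,b_0,\dots,b_l}$, compatibly with gluing.

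\emph{Bijections.} The correspondences of \cite{LLS2} follow the rule of Definition~\ref{def:Z}, except that a capped-off torus contributes the two generators of $H_1(B)$. In the tree case their gluing bijections are induced by inclusion. In the cycle case one takes a circle $c$ on the cycle that is labeled $1$, and orients it as the boundary of the black region in its level. The chosen generator is $c^B$ if that class is nonzero. Otherwise it is $D^B$, for any curve $D$ with $D\cdot c=1$.

Since $\lambda\cdot\mu=1$, this generator is $h(c)^B$ both when $c=\pm\lambda$ and when $c=\pm\mu$. The label $1$ means that our chosen side of $c$ is the cobordism that has $c$ as an output. So their orientation of $c$ and ours differ by a universal sign $\varepsilon$, which depends only on conventions. The bijections $\Hopf(\Sigma)\ni z\mapsto\varepsilon z^B$ therefore give an isomorphism between the two multifunctors to $\uB$.

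\emph{Realizations.} The second step of \cite{LLS2} applies the Elmendorf--Mandell multifunctor \cite{EM}, taking $Y$ to the $K$-theory of finite sets over $Y$, and then rectifies. This multifunctor preserves finite sums, and its unit is an equivalence by the Barratt--Priddy--Quillen theorem. By Lemma~\ref{lem:realize} it is equivalent to $\Sph[-]$. Rectification replaces an algebra and its bimodules by equivalent strict ones, so the proof is complete.
\end{proof}

\subsection{Platforms}

Fix $r,s\ge0$, and divide $r+s$ points into two \emph{platforms}: the first $r$ points and the last $s$. For $S,T\colon r+s\to\ell$, call a labeling in $L(S,T)$ \emph{negligible} if some circle contains two points of the same platform, or if some circle containing a platform point is labeled $X$.

When $\ell=r+s$, consider the circle-free tangles in which no arc has both ends on one platform. The endomorphism algebra in $\BN$ of their sum, modulo negligible labelings, is the Chen--Khovanov algebra $A^{r,s}$. This is the definition in \cite{CK}, after the two platforms are bent to either side of the $\ell$ free points.

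\begin{proposition}[cf.\ \cite{CK,LLS3}]\label{prop:platform}
Deleting the negligible labelings from $\BN^{\Sph}(r+s,-)$ gives a right $\BN^{\Sph}$-module $\M_{r,s}$. If $r+s=\ell+2e$ for an integer $e\ge0$, then $\M_{r,s}(\ell)$ is Morita equivalent to a full subcategory with homology $A^{r-e,s-e}$.
\end{proposition}

\begin{proof}
The module structure comes from grids with $p\ge1$ and $\ell_0=r+s$, with the module in the first column. We claim that if an entry of $Z(G)$ is nonempty and one of its inputs in the first column is negligible, then its output is negligible.

A platform point determines a sheet over the leftmost region of the drawing. So all input and output circles through that point lie on one component of the frame. As the entry is nonempty, this component has at most one dot. If an input circle through the point is labeled $X$, then all outputs of the component are labeled $X$, including the one through the point. If an input circle contains two points of one platform, then the output circles through these points lie on one component. Either they coincide, or at most one of them is labeled $1$. In each case the output is negligible.

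It follows that, in a composite of structure correspondences with non-negligible output, no intermediate labeling in the first column is negligible. So the bijections \eqref{eq:blocks} restrict to the submatrices indexed by non-negligible labelings, and they satisfy the same axioms there. Applying $\Sph[-]$ gives $\M_{r,s}$.

As before, we may pass to circle-free tangles. A tangle with an arc from a platform to itself is a zero object. Any other one has at least $e$ arcs joining the two platforms, and these are nested about the point where the platforms meet. In particular there is none if $e>\min(r,s)$. For two such tangles, the innermost $e$ arcs close up to $e$ circles that must be labeled $1$. Adding these arcs is therefore an isomorphism from $A^{r-e,s-e}$ to the homology of the remaining full subcategory.
\end{proof}

\section{The categorified quantum group and foams}\label{sec:signs}

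\subsection{A presentation}

As in \cite{DGLM}, the 2-category $\U=\U_Q(\gl_n)$ has objects $\vec k\in\Z^n$ and scalars $t_{i,i+1}=-1$, with all other $t_{ij}$ equal to $1$. Its 1-morphisms are words in the $\E_i$ and $\F_i$, written from right to left as usual. Here $\E_i$ replaces $(k_i,k_{i+1})$ by $(k_i+1,k_{i+1}-1)$, and $\F_i$ does the reverse.

By the main theorem of \cite{Br}, which holds over $\Z$, the 2-morphisms have Rouquier's presentation. The generators are $x\colon\E_i\to\E_i$ and $\tau\colon\E_i\E_j\to\E_j\E_i$, together with the unit $\one\to\F_i\E_i$ and counit $\E_i\F_i\to\one$ of an adjunction. With positions numbered from the left, the relations are as follows.
\begin{itemize}
\item[(R1)] On $\E_i\E_j$ we have $\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij}$.
\item[(R2)] On $\E_i\E_j$, the map $\tau^2$ is $0$ if $i=j$, is $t_{ij}x_1+t_{ji}x_2$ if $|i-j|=1$, and is $1$ otherwise.
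\item[(R3)] On $\E_i\E_j\E_l$, the map $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ is $t_{ij}$ if $l=i$ and $|i-j|=1$, and is $0$ otherwise.
\item[(R4)] The mate $\bar\tau\colon\E_j\F_i\to\F_i\E_j$ of $\tau$ is invertible for $i\ne j$. For $i=j$, put $\nu=k_i-k_{i+1}$. If $\nu\ge0$, then $\bar\tau$ and the counits with $0,\dots,\nu-1$ dots give an isomorphism $\E_i\F_i\one_{\vec k}\to\F_i\E_i\one_{\vec k}\oplus\one_{\vec k}^{\oplus\nu}$. If $\nu\le0$, then $\bar\tau$ and the units with $0,\dots,-\nu-1$ dots give an isomorphism $\E_i\F_i\one_{\vec k}\oplus\one_{\vec k}^{\oplus(-\nu)}\to\F_i\E_i\one_{\vec k}$.
\end{itemize}

\subsection{The signs}

We define a 2-functor $\Gamma\colon\U\to\BN$. A weight in $\{0,1,2\}^n$ goes to its number of ones, and every other weight goes to $\bot$. A word that visits one of these other weights goes to a null word. Any other word has a ladder web, with $n$ uprights labeled by the entries of the weights and one rung for each letter. It goes to the flat tangle formed by the rungs and the upright segments labeled $1$. A single letter gives an identity, a cup or a cap. The tangle of $\F_i$ is the mirror image of that of $\E_i$, and we use the standard adjunction between a flat tangle and its mirror image.

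When neither $\E_i\E_j\one_{\vec k}$ nor $\E_j\E_i\one_{\vec k}$ is null, let $\tau^0$ be the following cobordism between their tangles.
\begin{itemize}
\item If $|i-j|\ge2$, it is the isotopy that exchanges the heights of the rungs.
\item If $|i-j|=1$, the shared upright must start with label $1$. The tangles differ by a saddle along this upright, and $\tau^0$ is that saddle.
\item If $i=j$, then $(k_i,k_{i+1})=(0,2)$ and the two rungs lie on a circle. Then $\tau^0$ is the death of this circle followed by its birth.
\end{itemize}
In all three cases $\tau^0$ is a union of undotted disks. If either word is null, set $\tau^0=0$.

Put $\epsilon_i=\epsilon_i(\vec k)=(-1)^{k_1+\dots+k_i}$. The letter $\E_j$ reverses $\epsilon_j$ and fixes the other $\epsilon_i$. Writing $X$ for a dot on the rung, we set
\[
\Gamma\bigl(x\text{ on }\E_i\one_{\vec k}\bigr)=\epsilon_iX,
\qquad
\Gamma\bigl(\tau\text{ on }\E_i\E_j\one_{\vec k}\bigr)=
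\begin{cases}-\epsilon_i\,\tau^0&\text{if } j\in\{i,i+1\},\\ \tau^0&\text{otherwise.}\end{cases}
\]

\begin{proposition}[cf.\ \cite{BS,LQR}]\label{prop:Gamma}
These formulas define a graded $\Z$-linear 2-functor $\Gamma\colon\U\to\BN$.
\end{proposition}

\begin{proof}
Dots have degree $2$, saddles have degree $1$, and births and deaths have degree $-1$. So the generators go to elements of the correct degrees. In (R1)--(R3) we may assume that neither the source nor the target is null.

(R1). For $i\ne j$, a dot slides along $\tau^0$ and its sign does not change. For $i=j$ we have $x_1=-\epsilon_iX$ and $x_2=\epsilon_iX$. Both expressions become $\tau^0X+X\tau^0$, which is $1$ by neck cutting.

(R2). The case $|i-j|\ge2$ is clear, and for $i=j$ the composite contains an undotted sphere. For the indices $i$ and $i+1$, in either order, let $X$ and $X'$ be the dots on the rungs of $\E_i$ and $\E_{i+1}$. The required value is
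\[
-\epsilon_iX+\epsilon_{i+1}X'=-\epsilon_i\bigl(X-(-1)^{k_{i+1}}X'\bigr).
\]
If $k_{i+1}=1$, then $\tau^2$ is $-\epsilon_i$ times a tube between the two rungs, and the tube equals $X+X'$. If $k_{i+1}$ is even, then $\tau^2$ factors through a null word. In that case the rungs lie on one arc, so $X=X'$ and the required value is also zero.

(R3). Suppose that the three indices are distinct. The labels on an upright depend only on the order of the letters that touch it, and there are at most two of these. Both orders occur in the source or the target, so no intermediate word is null. The two sides consist of the same saddles, on distinct uprights and with the same signs. Hence they agree.

Suppose next that an index $i$ is repeated, and let $j$ be the remaining index. If $|i-j|\ge2$, the two sides are isotopic and have the same sign. If $j=i$, the source is null. If $|i-j|=1$, then one of $\E_i\E_i\E_j\one_{\vec k}$ and $\E_j\E_i\E_i\one_{\vec k}$ is null, because $\E_i\E_i$ can only be applied to the entries $(0,2)$.

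This leaves $\E_i\E_j\E_i\one_{\vec k}$ with $|i-j|=1$. Exactly one of the two terms avoids null words. Its cobordism splits a circle off an arc, caps it, creates a new circle, and merges that circle back. This is isotopic to the identity. The signs are as follows.
\[
\begin{array}{c|c|c|c}
j&(k_i,k_{i+1})&\text{surviving term}&\text{its sign}\\ \hline
i+1&(0,2)&\tau_1\tau_2\tau_1&(\epsilon_i)(-\epsilon_i)=-1\\
i+1&(0,1)&\tau_2\tau_1\tau_2&(-\epsilon_i)(-\epsilon_i)=+1\\
i-1&(0,2)&\tau_1\tau_2\tau_1&\epsilon_{i-1}\epsilon_i=+1\\
i-1&(1,2)&\tau_2\tau_1\tau_2&\epsilon_{i-1}\epsilon_i=-1
\end{array}
\]
In each row the difference of the two terms is $t_{ij}$.

(R4). Suppose $i\ne j$. If $\E_j$ and $\F_i$ share an upright, they move its label in the same direction. So $\E_j\F_i\one_{\vec k}$ and $\F_i\E_j\one_{\vec k}$ are either both null or give isotopic circle-free tangles. The same holds for $i=j$ when $\nu=0$. In the non-null case, the four weights involved are those of the relevant $\tau^0$, which is therefore a union of undotted disks. Taking a mate only adds collars to a cobordism. So $\bar\tau$ is, up to sign, a union of undotted disks between isotopic circle-free tangles, and this is the isotopy.

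Finally let $i=j$ and $\nu\ne0$. Then one of $\E_i\F_i\one_{\vec k}$ and $\F_i\E_i\one_{\vec k}$ is null. For $\nu=\pm1$ the other is the identity tangle, and the counit or unit is the identity. For $\nu=\pm2$ the other is the identity tangle with an extra circle. The map in (R4) is then given, up to signs, by an undotted and a dotted disk on that circle. It is invertible by the sphere and neck cutting relations.
\end{proof}

\subsection{Foams}

We take the 1-morphisms of $\Foam$ to be words in merges and splits of upward $\gl_2$-webs, and its 2-morphisms to be Blanchet's foams over $\Z$, as in \cite{EST1}. We use the following consequence of the equivalence of bicategories constructed by Beliakova--Hogancamp--Putyra--Wehrli.

\begin{theorem}[\cite{BHPW}]\label{thm:BHPW}
There is a graded $\Z$-linear 2-functor $\Foam\to\BN$ that sends a web to its underlying flat tangle and is bijective on every group of 2-morphisms.
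\end{theorem}

Here and below we use a standard strictification. Suppose that a 2-category has a free category of 1-morphisms. Then any pseudofunctor from it to a 2-category is isomorphic to a strict 2-functor with the same values on objects and generating 1-morphisms. One obtains it by conjugating with the composition isomorphisms.

\section{Spectral 2-representations}\label{sec:actions}

\subsection{Pulling back the spectral 2-category}

Truncation to $\pi_0$ gives a map of spectral 2-categories $\BN^{\Sph}\to\BN$ that is the identity on objects and 1-morphisms.

\begin{definition}
For a $\Z$-linear 2-functor $\Psi\colon\mathcal A\to\BN$, let $\mathcal A^{\Sph}=\mathcal A\times_{\BN}\BN^{\Sph}$. Proposition~\ref{prop:Gamma} and Theorem~\ref{thm:BHPW} define $\U^{\Sph}_Q(\gl_n)$ and $\Foam^{\Sph}$ in this way.
\end{definition}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
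The objects and 1-morphisms of $\mathcal A^{\Sph}$ are those of $\mathcal A$. For parallel 1-morphisms $u,v$ put $L=L(\Psi u,\Psi v)$. The spectrum of 2-morphisms between them is the homotopy pullback
\[
H\mathcal A(u,v)\times_{H(\Z L)}\Sph[L],
\]
where $H$ denotes an Eilenberg--Mac Lane spectrum. The fiber of $\Sph[L]\to H(\Z L)$ has homotopy only in positive degrees. So the pullback is connective and $\pi_0\mathcal A^{\Sph}=\mathcal A$. If $\Psi$ is bijective on 2-morphisms, the pullback is $\Sph[L]$. Hence $\Foam^{\Sph}$ is flat, as is $\BN^{\Sph}$ by Theorem~\ref{thm:BN}.

Restrict the module $\M=\BN^{\Sph}(0,-)$ along $\mathcal A^{\Sph}\to\BN^{\Sph}$ and apply Lemma~\ref{lem:action}. The category $\Mod\M(\ell)$ is zero if $\ell$ is odd or $\ell=\bot$. By Proposition~\ref{prop:compare}, it is $\Mod\Hs^m$ if $\ell=2m$, and a flat tangle $T$ acts by $\X(T)$. This gives the three coherent actions.

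For $\mathcal A=\U$, passing to $\pi_0$ gives the graded $\Z$-linear pseudofunctor
\[
\U\xrightarrow{\ \Gamma\ }\BN=\pi_0\BN^{\Sph}\longrightarrow\SpecBim .
\]
The 1-morphisms of $\U$ are free on the $\E_i\one_{\vec k}$ and $\F_i\one_{\vec k}$. So in the strict model of $\SpecBim$ from \cite[Section 6.1]{DGLM}, whose 1-morphisms are sequences of bimodules, we may replace this pseudofunctor by a strict 2-functor with the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $r,s\ge0$ with $r-s=d$ and $r+s\ge n$, and repeat the argument with $\M_{r,s}$ in place of $\M$. A weight has $\ell\le n$ ones. If $\ell\not\equiv d\pmod 2$, then $\Mod\M_{r,s}(\ell)$ is zero. Otherwise Proposition~\ref{prop:platform} applies, with $r-e=(\ell+d)/2$ and $s-e=(\ell-d)/2$.
\end{proof}

\begin{remark}
Let $\vec k$ have $2m$ ones. The Blanchet--Khovanov algebra of $\vec k$ is the endomorphism algebra in $\Foam$ of a sum of webs $(2,\dots,2,0,\dots,0)\to\vec k$, one for each crossingless matching. The full subcategory on the same webs in $\Foam^{\Sph}$ is its spectrification. By Proposition~\ref{prop:compare} it is equivalent to $\Hs^m$.
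\end{remark}

\subsection{Crossings}

Let $\vec k\in\{0,1,2\}^n$ have an even number of ones, with $k_i=k_{i+1}=1$. Higher divided powers of $\E_i$ and $\F_i$ act by zero at this weight. So the two Rickard complexes reduce to the unit $\one_{\vec k}\to\F_i\E_i\one_{\vec k}$ and the counit $\E_i\F_i\one_{\vec k}\to\one_{\vec k}$.

\begin{corollary}\label{cor:crossing}
Under the 2-functor of Theorem~\ref{thm:A}, the cofibers of these two maps are equivalent, up to shifts, to the Lawson--Lipshitz--Sarkar bimodules of the two crossings between the corresponding strands.
\end{corollary}

\begin{proof}
Write $\E$ and $\F$ for the two bimodules and $u\colon\one\to\F\E$ for the unit. By its definition in \cite{LLS2} and by Proposition~\ref{prop:compare}, the bimodule of one crossing is a shifted cofiber of a map $u'\colon\one\to\F\E$ that induces the saddle map on homology. By adjunction, $u'=(\F\phi)\circ u$ for an endomorphism $\phi$ of $\E$.

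After base change to $\Z$, all these bimodules are concentrated in homological degree zero, so maps between them are detected on homology. Thus $u$ and $u'$ become equal. Base change preserves the adjunction, so $\phi$ induces the identity on homology. By Whitehead's theorem $\phi$ is an equivalence, and $u$ and $u'$ have equivalent cofibers. The argument for the counit is dual.
\end{proof}

\section{An obstruction to realizing signs}\label{sec:obstruction}

Let $B\{\pm1\}$ be the monoidal groupoid with one object and automorphism group $\{\pm1\}$, in which tensor product multiplies signs.

\begin{lemma}\label{lem:eta}
Every monoidal functor of $\infty$-categories $B\{\pm1\}\to\Sp$ sends $-1$ to a self-map of $\Sph$ of degree $+1$.
\end{lemma}

\begin{proof}
Let $\mathrm{pic}$ be the connective spectrum of invertible objects of $\Sp$. Then $\pi_1\mathrm{pic}=(\pi_0\Sph)^\times$ and $\pi_2\mathrm{pic}\cong\pi_1\Sph\cong\Z/2$. Let $z\in\pi_1\mathrm{pic}$ be the image of $-1$. The functor deloops to a pointed map
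\[
K(\Z/2,2)\longrightarrow\Omega^\infty\Sigma\,\mathrm{pic}
\]
that sends the generator of $\pi_2$ to $z$. Precompose with the Hopf map $S^3\to S^2$. Since $\pi_3K(\Z/2,2)=0$, we get $\eta z=0$ in $\pi_2\mathrm{pic}$.

On the other hand, one-point compactification of real vector spaces is symmetric monoidal, so it gives a map of spectra $J\colon ko\to\mathrm{pic}$. The generator $g$ of $\pi_1ko$ is represented by a reflection, so $J(g)$ is the class of degree $-1$. The class $\eta g$ generates $\pi_2ko=\pi_1O$, and the classical $J$-homomorphism $\pi_1O\to\pi_1\Sph$ is an isomorphism. Hence $\eta J(g)=J(\eta g)\ne0$, and so $z\ne J(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) A multifunctor to a point-set model of spectra induces one to $\Sp$, so we work there. The signed correspondences $\pt\times\dots\times\pt\to\pt$ with exactly one element form a sub-multicategory of $\uB_\sigma$. In each arity, their groupoid is equivalent to the set $\{\pm1\}$, and composition multiplies signs. This is the multicategory underlying $B\{\pm1\}$. So $K$ restricts to a lax monoidal functor $B\{\pm1\}\to\Sp$.

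The positive correspondences make $R=K(\pt)$ a ring spectrum. The ring $\pi_0R$ has additive group $\Z$, so it is generated by its unit. Since $R\simeq\Sph$, the unit $\Sph\to R$ is an equivalence, and therefore so is the multiplication $R\otimes R\to R$. The restricted functor is thus monoidal, and Lemma~\ref{lem:eta} applies.

(2) The weight $\vec k=(0,\dots,0)$ is sent to $\Hs^0\simeq\Sph$, whose monoidal $\infty$-category of bimodules is $\Sp$. The 2-morphisms $\pm\mathrm{id}$ of $\one_{\vec k}$ form a monoidal subcategory $B\{\pm1\}$ of the endomorphism category of $\vec k$. A lift would restrict to a monoidal functor $B\{\pm1\}\to\Sp$. Because the 2-functor of Theorem~\ref{thm:A} is $\Z$-linear, this functor would send $-1$ to a map of degree $-1$. That contradicts Lemma~\ref{lem:eta}.
\end{proof}

\begin{remark}\label{rem:weak}
The signed multifunctor of \cite[Section 5]{DGLM} is obtained by attaching signs to the Lawson--Lipshitz--Sarkar multifunctor. Forgetting the signs and applying $\Sph[-]$ therefore returns $\Hs^m$. Its homology $H^m$ is isomorphic to the Blanchet--Khovanov algebra by Theorem~\ref{thm:BHPW}; see also \cite{EST2}. This proves the weak reading of the conjecture mentioned in Section~\ref{sec:introsigns}.
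\end{remark}

\begin{remark}
The obstruction lives only at the prime $2$. Signed correspondences are the maps of free modules over the commutative algebra $\{1,\sigma\}$ in $\B$. So $\Sph[-]$ gives a multifunctor from $\uB_\sigma$ to modules over the group ring $\Sph[\{1,\sigma\}]$. Inverting $1-\sigma$ in this ring gives $\Sph[1/2]$, with $\sigma$ acting as $-1$.
\end{remark}

\end{document}
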